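\documentclass[journal,onecolumn,10pt,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Rate-Distortion-Perception Theory for\\ Unknown Stationary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that sequence-level realism does not require knowledge of the source. Under the squared error distortion measure and the squared Wasserstein-2 perception measure, for any positive compression rate and any common randomness rate, we construct a sequence of source-independent coding schemes, each of which meets the perception constraint for every square-integrable stationary source. The constraint continues to hold conditionally on any side information of vanishing rate. The distortions of these schemes converge to the minimum attainable under this groupwise constraint when the source is known, and we characterize that minimum. It equals the ordinary distortion-rate-perception limit for all stationary codings of i.i.d. processes. It does so for all ergodic sources if there is no common randomness, or if common randomness is unlimited and perception is perfect. Two counterexamples show that, in general, no single scheme is exactly optimal and the ordinary limit cannot be approached universally.
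\end{abstract}

\begin{IEEEkeywords}
Common randomness, ergodic source, lossy source coding, measure concentration, optimal transport, rate-distortion-perception theory, universal coding, Wasserstein distance, weak Pinsker property.
\end{IEEEkeywords}

\section{Introduction}

A lossy source code represents a sequence $X^n:=\{X(t)\}_{t=1}^n$ by about $nR$ bits, from which a reconstruction $\hat{X}^n$ is formed. Its distortion is
\begin{align}
\frac{1}{n}\E[\|X^n-\hat{X}^n\|^2].\label{eq:mse}
\end{align}
The classical theory needs neither independence nor a known source law: Shannon's distortion-rate function can be attained for all stationary ergodic sources by one sequence of codes \cite{Ziv72}.

Rate-distortion-perception theory \cite{BM19,TW21,CYWSGT22} asks in addition that the reconstruction be distributed like the source. At the sequence level, this requirement takes the form
\begin{align}
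\frac{1}{n}W_2^2(p_{X^n},p_{\hat{X}^n})\leq P,\label{eq:seq}
\end{align}
where $W_2$ is the Wasserstein-2 distance. The optimal distortion then depends on the rate $C$ of common randomness \cite{SLY15,Wagner22}. Qu, Chen, Yu, and Xu \cite{QCYX25} determined it for all $(R,C,P)$ when the source is i.i.d. with a known distribution; see \cite{CK26} for a recent overview.

The signals that motivate the theory have memory, and their distributions are not known. Here the perception constraint creates a difficulty with no classical counterpart. The distortion \eqref{eq:mse} is an average of local quantities, so it is enough to learn the statistics of short blocks. The constraint \eqref{eq:seq} involves the entire $n$-dimensional law. Two sources can have nearly the same short-block statistics and entropy rate and still be far apart in transport distance. In fact, a general ergodic source cannot be consistently estimated in this distance \cite{OW90}. The decoder is thus asked to sample from a law that cannot be learned.

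This paper shows that it can do so at any positive rate. The long-range structure need not be learned, because it can be copied from the sequence being compressed at an arbitrarily small cost in rate. What to copy is identified by applying Austin's decomposition theorem \cite{Austin18}, the main step in his proof of the weak Pinsker conjecture, to the empirical distribution of the data. The results are as follows.
\begin{enumerate}
\item There are source-independent schemes that satisfy \eqref{eq:seq} asymptotically for every square-integrable stationary source, even conditionally on side information of vanishing rate. They approach the least distortion of any scheme with the latter property that is designed for the true source (Theorem \ref{thm:main}).
\item For a broad class of sources with memory, this distortion is optimal under \eqref{eq:seq} itself for all $(R,C,P)$. When $C=0$ or $(C,P)=(\infty,0)$, the same holds for every ergodic source (Theorem \ref{thm:equal}).
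\item Both the limiting operation in the first result and some restriction in the second are necessary (Theorem \ref{thm:limits}).
\end{enumerate}

Section \ref{sec:review} formulates the problem and collects the earlier work on which we build. Section \ref{sec:main} states the coding theorem, and Section \ref{sec:Gaussian} evaluates it for Gaussian processes. The impossibility results are in Section \ref{sec:limits}, and Section \ref{sec:conclusion} closes the paper.

Notation: Logarithms are to base $2$, except for $\ln$. We write $(a)_+:=\max\{a,0\}$, $[m]:=\{1,\ldots,m\}$, $H_b$ for the binary entropy function, and $\KL$ for relative entropy. The $m$-fold product of a law $p$ is $p^m$. The type of a sequence is its empirical distribution. For laws on sequences of equal length, $\bar{d}$ is the transport distance induced by the normalized Hamming metric. The total correlation of a law $\pi$ on $\cA^m$ with marginals $\pi_1,\ldots,\pi_m$ is $\TC(\pi):=\sum_tH(\pi_t)-H(\pi)$. Maps defined on letters act on sequences letter by letter.

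\section{Problem Definition and Literature Review}\label{sec:review}

Throughout, a \emph{source} is a stationary $\mathbb{R}^L$-valued process with $\E[\|X(1)\|^2]<\infty$. A length-$n$ \emph{system} has a seed $K$, uniform over a finite set $\cK$ and independent of the source, an encoder $p_{J|X^nK}$ with $J$ in a finite set $\cJ$, and a decoder $p_{\hat{X}^n|JK}$. A \emph{scheme} $\cS$ consists of one system for each $n$. It has rates $(R,C)$ if
\begin{align}
\limsup_{n\to\infty}\frac{1}{n}\log|\cJ|\leq R,\qquad\limsup_{n\to\infty}\frac{1}{n}\log|\cK|\leq C.
\end{align}
Its distortion $\Delta(\cS)$ on a given source is the limit superior of \eqref{eq:mse}. Unless stated otherwise, $R\in(0,\infty)$, $C\in[0,\infty]$, and $P\in[0,\infty)$.

A \emph{grouping} of $X^n$ is a finite-valued random variable $G$ obtained from $X^n$ through an arbitrary channel, independently of the randomness in the system. It is not available to the encoder or the decoder.

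\begin{definition}\label{def:main}
A scheme meets the \emph{perception constraint} for a source if
\begin{align}
\limsup_{n\to\infty}\frac{1}{n}W_2^2(p_{X^n},p_{\hat{X}^n})\leq P.\label{eq:plain}
\end{align}
It meets the \emph{groupwise perception constraint} if, for every sequence of groupings with $I(X^n;G_n)=o(n)$,
\begin{align}
\lim_{n\to\infty}\E\left[\left(\frac{1}{n}W_2^2(p_{X^n|G_n},p_{\hat{X}^n|G_n})-P\right)_+\right]=0.\label{eq:group}
\end{align}
The infimum of $\Delta(\cS)$ over schemes of rates $(R,C)$ is denoted by $D^*(R,C,P)$ under \eqref{eq:plain} and by $D^\circ(R,C,P)$ under \eqref{eq:group}. In both infima the scheme may depend on the source.
\end{definition}

Constant groupings show that $D^*\leq D^\circ$. One may think of $G_n$ as a class label or a caption. Constraint \eqref{eq:plain} allows the reconstructions of one class to resemble the originals of another, provided the totals match, whereas \eqref{eq:group} does not. Perceptual quality within prescribed groups was proposed as a fairness criterion in \cite{OEM24}. It differs from the criterion of \cite{SCKY24}, which conditions on the whole message $J$.

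\subsection{Known Sources}

For a square-integrable law $p$ on a Euclidean space, let
\begin{align}
D(p;R,C,P):=&\inf\ \E[\|X-\hat{X}\|^2]\label{eq:D}\\
&\mbox{s.t.}\quad X\leftrightarrow U\leftrightarrow(\hat{X},Y),\quad p_X=p_Y=p,\nonumber\\
&\hspace{0.3in}I(X;U)\leq R,\quad I(Y;U)\leq R+C,\quad\E[\|\hat{X}-Y\|^2]\leq P.\nonumber
\end{align}
This is the function of \cite[Section III]{QCYX25} in a different form. Indeed, with $\tilde{X}:=\E[X|U]$, orthogonality and the triangle inequality give
\begin{align*}
\E[\|X-\hat{X}\|^2]\geq\E[\|X-\tilde{X}\|^2]+\left[\left(\sqrt{\E[\|Y-\tilde{X}\|^2]}-\sqrt{P}\right)_+\right]^2.
\end{align*}
The right side is achieved by replacing $U$ with $\tilde{X}$ and placing $\hat{X}$ on the segment from $\tilde{X}$ to $Y$, as in \cite{FMM21}. The two couplings used in \cite{QCYX25} are the laws of $(X,\tilde{X})$ and $(Y,\tilde{X})$.

\begin{lemma}[{\cite[Theorem 1]{QCYX25}}]\label{lem:iid}
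For an i.i.d. source with marginal $p$ and any $\delta>0$, there is a system of some length $m$ with $\log|\cJ|\leq mR$, $\log|\cK|\leq mC$, $W_2^2(p^m,p_{\hat{X}^m})\leq mP$, and $\E[\|X^m-\hat{X}^m\|^2]\leq m(D(p;R,C,P)+\delta)$.
\end{lemma}

Two special cases will be used \cite[Section III]{QCYX25}. With $D(p;R)$ denoting Shannon's distortion-rate function,
\begin{align}
D(p;R,0,P)&=D(p;R)+[(\sqrt{D(p;R)}-\sqrt{P})_+]^2,\label{eq:C0}\\
D(p;R,\infty,0)&=\inf\{\E[\|X-Y\|^2]:p_X=p_Y=p,\ I(X;Y)\leq R\}.\label{eq:Cinf}
\end{align}
The operational version of \eqref{eq:C0} is due to \cite{YWL22}. Known sources with memory are covered by the information-spectrum results of \cite{Matsumoto18} for total variation, and by the variable-length results of \cite{TW21} for unlimited common randomness.

\subsection{Unknown Sources}

A source is a \emph{B-process} if $X(t)=f(\{\xi(t+s)\}_{s\in\mathbb{Z}})$ for an i.i.d. process $\xi$ and a measurable function $f$. Examples include irreducible aperiodic finite-state Markov chains \cite{FO70}, their outputs through memoryless channels, and Gaussian processes with a spectral density. Ornstein and Weiss \cite{OW90} showed that finite-alphabet B-processes can be estimated consistently in $\bar{d}$ from one sample path, and that no estimator works for all ergodic processes. Merhav and Weinberger \cite{MW04,MW09} studied the simulation of an unknown member of a parametric family by resampling within type classes. Their problem has no compression constraint, but the idea of preserving the type is also used below.

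In this paper, universality always refers to the source law. The universal representations of \cite{ZQCK21,QCYX25} are a different notion, in which the source is known and $P$ varies.

\subsection{Concentrated Measures}

We say that a law $\pi$ on $\cA^m$ is \emph{$(\kappa,r)$-concentrated} if
\begin{align}
\bar{d}(\nu,\pi)\leq\frac{\kappa}{m}\KL(\nu\|\pi)+r\quad\mbox{for every law }\nu\mbox{ on }\cA^m.\label{eq:conc}
\end{align}
Product laws satisfy Marton's inequality $\bar{d}(\nu,\pi)\leq\sqrt{\KL(\nu\|\pi)/m}$ \cite{Marton86}. Austin proved that a law with small total correlation splits into few concentrated pieces.

\begin{lemma}[{\cite[Theorem B]{Austin18}}]\label{lem:Austin}
For every $r>0$ there are constants $c,\kappa>0$ such that the following holds for every finite alphabet $\cA$ and all sufficiently large $m$. For each law $\pi$ on $\cA^m$, there is a partition of $\cA^m$ into at most $c\,2^{c\,\TC(\pi)}$ cells such that the cells $E$ for which $\pi(\cdot|E)$ is $(\kappa,r)$-concentrated have total probability at least $1-r$.
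\end{lemma}

It is essential for us that $c$ does not depend on the alphabet.

\section{Coding Theorem}\label{sec:main}

For a source and $\epsilon\geq0$, define
\begin{align}
D_\epsilon(R,C,P):=\limsup_{n\to\infty}\ \sup_{G:\,I(X^n;G)\leq n\epsilon}\ \frac{1}{n}\E[D(p_{X^n|G};nR,nC,nP)],\label{eq:Deps}
\end{align}
where $G$ ranges over groupings, and let $D_{0+}:=\lim_{\epsilon\downarrow0}D_\epsilon$. In particular,
\begin{align}
D_0(R,C,P)=\limsup_{n\to\infty}\frac{1}{n}D(p_{X^n};nR,nC,nP)
\end{align}
is the usual multi-letter extension of \eqref{eq:D}. The following properties hold in every dimension with the same constants.

\begin{proposition}\label{prop:basic}
Let $p$ and $q$ be square-integrable laws on the same Euclidean space.
\begin{enumerate}
\item $\sqrt{D(q;R,C,P')}\leq\sqrt{D(p;R,C,P)}+2W_2(p,q)+(\sqrt{P}-\sqrt{P'})_+$.
\item $D(p;\lambda R,\lambda C,P)\leq D(p;R,C,P)+2(1-\lambda)\E_p[\|X\|^2]$ for $\lambda\in(0,1]$.
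\item $D(p^m;mR,mC,mP)=mD(p;R,C,P)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:basic}.
\end{IEEEproof}

For a positive integer $i$, let $Q_i$ round each coordinate of $x\in\mathbb{R}^L$ toward zero to a multiple of $2^{-i}$ and clip it to $[-i,i]$. Its range $\cA_i$ is finite, and $Q_i\circ Q_{i'}=Q_i$ for $i\leq i'$. The error
\begin{align}
e_i:=\sqrt{\E[\|X(1)-Q_i(X(1))\|^2]}
\end{align}
tends to zero for every source. We can now state the main result.

\begin{theorem}\label{thm:main}
Given $L$ and $(R,C,P)$, there exist schemes $\cS_1,\cS_2,\ldots$ of rates $(R,C)$ such that, for every source, each $\cS_j$ meets the groupwise perception constraint and
\begin{align}
\lim_{j\to\infty}\Delta(\cS_j)=D^\circ(R,C,P)=D_{0+}(R,C,P).
\end{align}
More precisely, with $\epsilon_j:=2^{1-j}R$,
\begin{align}
\sqrt{\Delta(\cS_j)}\leq\sqrt{D_{\epsilon_j}(R,C,P)+2^{1-j}\E[\|X(1)\|^2]}+4e_j.\label{eq:bound}
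\end{align}
\end{theorem}
\begin{IEEEproof}
The full proof is in Appendix \ref{app:main}; its outline is as follows. The encoder quantizes the data, cuts them into blocks of slowly growing length, and sends the type $\tau$ of the sequence of blocks. Both terminals split $\tau$ into pieces that are as concentrated as a small rate budget allows. The encoder sends the label of the piece containing each block. Blocks with the same label are then coded as if they were i.i.d., using Lemma \ref{lem:iid}.

The blocks are in fact dependent. By stationarity, however, their law is within relative entropy $o(n)$ of the i.i.d. model. The code preserves that model, so the same is true of an auxiliary decoder output $Y^n$. Closeness in relative entropy alone says nothing about transport distance. But given the labels, which the source and $Y^n$ share, the model is concentrated by Lemma \ref{lem:Austin}. Both conditional laws are therefore close to it in transport distance, and hence close to each other. A grouping adds only $o(n)$ to the relative entropies.
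\end{IEEEproof}

The perception constraint is met by every $\cS_j$; only the distortion involves the limit in $j$. Ergodicity is not assumed. The next result identifies cases in which nothing is lost relative to a scheme that knows the source and is subject only to \eqref{eq:plain}.

\begin{theorem}\label{thm:equal}
We have $D^*(R,C,P)=D^\circ(R,C,P)=D_0(R,C,P)$ in each of the following cases:
\begin{enumerate}
\item the source is a B-process;
\item the source is ergodic and $C=0$;
\item the source is ergodic, $C=\infty$, and $P=0$.
\end{enumerate}
In the last two cases, $D_\epsilon=D_0$ for every $\epsilon$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:equal}.
\end{IEEEproof}

We record three consequences.
\begin{enumerate}
\item For an i.i.d. source, Proposition \ref{prop:basic} gives $D_0(R,C,P)=D(p_{X(1)};R,C,P)$. The single-letter tradeoff of \cite{QCYX25} can thus be approached without knowing the marginal, or that the source is memoryless.
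\item For an ergodic source with Shannon distortion-rate function $D(R)$, the schemes without common randomness approach
\begin{align}
D^*(R,0,P)=D(R)+[(\sqrt{D(R)}-\sqrt{P})_+]^2.
\end{align}
In particular, asymptotically perfect realism costs a factor of two in distortion whether or not the source is known.
\item If $C=0$ or $(C,P)=(\infty,0)$, the convergence in $j$ is uniform over ergodic sources with values in $[-1,1]^L$. Substituting $e_j\leq2^{-j}\sqrt{L}$ and $D^*\leq2L$ into \eqref{eq:bound} gives
\begin{align}
\Delta(\cS_j)\leq D^*(R,C,P)+24L\,2^{-j}.
\end{align}
\end{enumerate}

\section{Gaussian Case}\label{sec:Gaussian}

For Gaussian processes, the distortion approached by the universal schemes has a spectral form. As in \cite{QCYX25}, put $\psi(a,b):=\sqrt{(1-2^{-2a})(1-2^{-2b})}$.

\begin{theorem}\label{thm:Gaussian}
For a zero-mean scalar Gaussian source with bounded spectral density $\gamma(\omega)$, $\omega\in[0,1]$, both $D^*(R,C,P)$ and $D^\circ(R,C,P)$ equal
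\begin{align}
\inf_{r,r'}\ \int_0^1\gamma2^{-2r}\,\mathrm{d}\omega+\left[\left(\sqrt{\int_0^1\gamma\,(2-2^{-2r}-2\psi(r,r'))\,\mathrm{d}\omega}-\sqrt{P}\right)_+\right]^2,\label{eq:spectral}
\end{align}
where $r,r'$ are nonnegative functions with $\int_0^1r\,\mathrm{d}\omega\leq R$ and $\int_0^1r'\,\mathrm{d}\omega\leq R+C$.
\end{theorem}
\begin{IEEEproof}
The source is a moving average of i.i.d. Gaussians, so by Theorem \ref{thm:equal} it suffices to compute $D_0$. Denote \eqref{eq:spectral} by $\Phi(\gamma)$. For fixed $(r,r')$, the square root of the objective is $2$-Lipschitz in $\sqrt{\gamma}\in L^2[0,1]$. Hence so is $\sqrt{\Phi}$.

Let $\gamma_n$ be the step function obtained by averaging $\gamma$ over $n$ equal intervals. Let $p_n$ be the law of $n$ independent centered Gaussians whose variances are the values of $\gamma_n$. By \cite[Theorem 3]{QCYX25}, restricting the infimum defining $\Phi(\gamma_n)$ to functions constant on $mn$ equal intervals gives $\frac{1}{mn}D(p_n^m;mnR,mnC,mnP)$. By Proposition \ref{prop:basic}, this does not depend on $m$. Letting $m\to\infty$ shows that $\Phi(\gamma_n)=\frac1nD(p_n;nR,nC,nP)$.

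By Szeg\H{o}'s theorem \cite{GS58}, the eigenvalues of the covariance matrix of $X^n$ and the values of $\gamma_n$ have the same limiting distribution. Both are uniformly bounded, so a rotation of $p_{X^n}$ is within $W_2$ distance $o(\sqrt{n})$ of $p_n$. Proposition \ref{prop:basic} now gives $D_0=\lim_n\Phi(\gamma_n)=\Phi(\gamma)$.
\end{IEEEproof}

\section{Limits of Universality}\label{sec:limits}

In classical universal coding, the rate spent on describing the source vanishes, and one scheme is exactly optimal for all ergodic sources. One may ask whether the sequence $\cS_1,\cS_2,\ldots$ can likewise be merged into one scheme, and whether $D^*$ can always replace $D^\circ$. Both answers are negative.

\begin{theorem}\label{thm:limits}
\begin{enumerate}
\item Let $L=2$, $R>0$, and $C=P=0$. No scheme of rates $(R,0)$ meets the perception constraint and has distortion $D^*(R,0,0)$ for every ergodic source.
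\item Let $L=1$, $R=\frac13(1-H_b(\frac15))$, $C=\infty$, and $P=\frac{59}{96}-\frac{11}{50}$. There is a constant $c>0$ with the following property. Consider countably many schemes of rates $(R,\infty)$, each meeting the perception constraint for all ergodic sources over $\{0,\pm\frac34,\pm1\}$. Then there is one such source on which all of them have distortion at least $D^*(R,\infty,P)+c$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:limits}.
\end{IEEEproof}

The proof of the first part also shows that no scheme of compression rate zero meets the constraint with $P=0$ for all binary ergodic sources (Lemma \ref{lem:zero}). The rate needed for universal realism can therefore be any positive number, but not zero. Applying the second part to the schemes of Theorem \ref{thm:main} yields an ergodic source with $D^*<D^\circ$. For this source, an informed scheme gains by exchanging two classes of sample paths. A universal scheme sees only one of the classes and cannot tell whether the other exists.

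\section{Conclusion}\label{sec:conclusion}

In the quadratic Wasserstein space, a sequence-level perception constraint can be met for all stationary sources at once. The distortion can be made to approach the groupwise optimum, which is also the ordinary optimum in the cases of Theorem \ref{thm:equal}. The construction adds one component to a code for i.i.d. sources: a low-rate label that carries whatever the decoder cannot safely regenerate.

These are existence results. The labels are found by exhaustive search, no convergence rate in $n$ is given, and the formula for a general source is multi-letter. Efficient labelings and finite-length bounds for structured source classes remain to be found.

\appendices

\section{Proof of Proposition \ref{prop:basic}}\label{app:basic}

Let $(X,U,\hat{X},Y)$ be feasible in \eqref{eq:D}.

For part 1), generate $X'\sim q$ from $X$ and $Y'\sim q$ from $Y$ through optimal couplings, using independent randomness. The Markov chain $X'\leftrightarrow U\leftrightarrow(\hat{X},Y')$ holds, and the information constraints follow by data processing. Replacing $X$ with $X'$ increases the root mean squared error by at most $W_2(p,q)$. The $L^2$ distance from $\hat{X}$ to $Y'$ is at most $\sqrt{P}+W_2(p,q)$. Move $\hat{X}$ along the segment toward $Y'$ until this distance is at most $\sqrt{P'}$. This adds at most $W_2(p,q)+(\sqrt{P}-\sqrt{P'})_+$ to the error.

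For part 2), use the given solution with probability $\lambda$, and otherwise let $\hat{X}=Y$ be an independent copy of $X$. Include the choice in $U$. It is independent of $X$ and independent of $Y$, so both mutual informations are multiplied by $\lambda$. The second option has distortion at most $2\E_p[\|X\|^2]$.

For part 3), independent copies give one inequality. For the other, take a feasible solution for $p^m$ and an independent uniform index $T\in[m]$. The components of $X^m$ are independent, so $I(X(T);U,T)\leq\frac1mI(X^m;U)$, and likewise for $Y^m$. Hence $(X(T),(U,T),\hat{X}(T),Y(T))$ is feasible for $p$.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We construct $\cS_j$, verify \eqref{eq:group} and \eqref{eq:bound}, and then prove $D^\circ\geq D_{0+}$. Together these give
\begin{align*}
D_{0+}\leq D^\circ\leq\liminf_{j\to\infty}\Delta(\cS_j)\leq\limsup_{j\to\infty}\Delta(\cS_j)\leq D_{0+}.
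\end{align*}

\subsection{A Code for One Type}

The following lemma makes the guarantee of Lemma \ref{lem:iid} hold for each sequence of a given type. The reduction to few permutations is Ahlswede's elimination technique \cite{Ahlswede78}.

\begin{lemma}\label{lem:type}
Fix a finite subset $\cA$ of a Euclidean space, finite $(R,C,P)$, and $\delta>0$. There is a constant $b$ such that the following holds for every $N$ and every type $\tau$ of sequences in $\cA^N$. Some length-$N$ system with
\begin{align*}
\log|\cJ|\leq NR+2\log N+b,\qquad\log|\cK|\leq NC
\end{align*}
produces at the decoder, besides $\hat{X}^N$, a sequence $Y^N\in\cA^N$ with these properties:
\begin{enumerate}
\item If the input has law $\tau^N$, then so does $Y^N$.
\item For every input $x^N$ of type $\tau$, the expected type of $Y^N$ is within total variation $\delta$ of $\tau$, and
\begin{align*}
\E[\|x^N-\hat{X}^N\|^2]\leq N(D(\tau;R,C,P)+\delta),\qquad\E[\|\hat{X}^N-Y^N\|^2]\leq N(P+\delta).
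\end{align*}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\delta'>0$, and choose a finite set of laws on $\cA$ that is $\delta'$-dense in $W_2$. For each law $\pi$ in this set, take a system from Lemma \ref{lem:iid} with slack $\delta'$. By concatenation, these systems may be given a common length $m$. Let the decoder generate $Y^m\sim\pi^m$ from $\hat{X}^m$ through an optimal coupling, and then project each letter of $\hat{X}^m$ onto the convex hull of $\cA$. The projection increases neither squared distance and makes both bounded.

Given $\tau$, select $\pi$ with $W_2(\tau,\pi)\leq\delta'$. Pass each input letter through an optimal coupling from $\tau$ to $\pi$, and each letter of $Y^m$ through one from $\pi$ to $\tau$. For input law $\tau^m$, the resulting system has $Y^m\sim\tau^m$. By Proposition \ref{prop:basic}, if $\delta'$ is small, its two expected squared distances are at most $m(D(\tau;R,C,P)+\delta/2)$ and $m(P+\delta/2)$, uniformly in $\tau$.

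Now permute a sequence $x^N$ of type $\tau$ and cut it into $\lfloor N/m\rfloor$ consecutive $m$-tuples. Under a uniform permutation, the expected empirical law of the tuples is within total variation $m^2/N$ of $\tau^m$. Draw $N^2$ independent permutations. Hoeffding's inequality and a union bound over the $|\cA|^{N+m}$ pairs of a sequence and a tuple show the following. For all $N$ above some $N_0\geq m/\delta'$, there is a list of $N^2$ permutations such that, for every $x^N$, the empirical law averaged over the list is within total variation $\delta'$ of $\tau^m$.

The encoder draws a permutation uniformly from the list and sends its index. Each tuple is coded independently with the length-$m$ system. The fewer than $m$ remaining letters are sent verbatim and copied to both outputs. The decoder then undoes the permutation. If $N\leq N_0$, the whole input is sent verbatim. Property 1) holds because $\tau^N$ is permutation invariant. Property 2) follows from boundedness when $\delta'$ is small enough.
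\end{IEEEproof}

\subsection{Achievability}

Fix $j$ and put $\lambda:=1-2^{-j}$. If $C=\infty$, use $C=\log|\cA_j|$ in the construction. This leaves the constraint on $I(Y;U)$ inactive for laws on sequences over $\cA_j$.

\textbf{Step 1 (Construction):} Let $\ell>j$ be a factorial, to be chosen below, and let $N:=\lfloor n/\ell\rfloor$. Apply $Q_\ell$ to the first $N\ell$ source letters and cut the result into blocks $Z_1,\ldots,Z_N\in\cA_\ell^\ell$. Let $\tau$ be the type of $Z^N$, and let $\tau_i$ be its image under $Q_i$.

For $j<i\leq\ell$, a \emph{level-$i$ labeling} is a map on $\cA_i^\ell$ with at most $2^{\ell R2^{-i}}$ values. Call it \emph{$\kappa$-good} if the labels $s$ for which $\tau_i(\cdot|s)$ is $(\kappa,1/i)$-concentrated have total $\tau_i$-probability at least $1-1/i$. Let $\kappa_i(\tau)$ be the least positive integer $\kappa$ for which a $\kappa$-good labeling exists. It is finite, since by Pinsker's inequality the constant labeling is $\kappa$-good for large $\kappa$. For each $\tau$ and $i$, fix a $\kappa_i(\tau)$-good labeling. Let $S_t^{(i)}$ be the label of $Q_i(Z_t)$, and set
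\begin{align}
S_t:=(S_t^{(i)})_{j<i\leq\ell},\qquad B_t:=Q_j(Z_t).
\end{align}
Given $\tau$, the label $S_t$ takes at most $2^{\ell R2^{-j}}$ values. Since $B_t$ and $S_t$ are functions of $Z_t$, the type $\tau$ induces conditional laws $\tau_{B|S}$ and $\tau_{Z|BS}$.

The system operates as follows.
\begin{enumerate}
\item The encoder sends $\tau$ and $S^N$.
\item For each label $s$ that occurs, the subsequence $(B_t:S_t=s)$ has type $\tau_{B|S=s}$. It is coded by Lemma \ref{lem:type} with alphabet $\cA_j^\ell$, parameters $(\lambda\ell R,\ell C,\ell P)$, and $\delta=\ell^{-3}$. Different labels use independent randomness. Denote the reconstructions by $\hat{B}_t$ and the auxiliary outputs by $B'_t$.
\item The decoder draws $Y_t\sim\tau_{Z|BS}(\cdot|B'_t,S_t)$ independently over $t$ and outputs the blocks $\hat{X}_t:=\hat{B}_t+Y_t-B'_t$.
\end{enumerate}
The last $n-N\ell$ letters of $\hat{X}^n$ and $Y^n$ are set to zero. By Lemma \ref{lem:type}, part 1), $B'_t$ lies in the support of $\tau_{B|S=S_t}$. Thus $Y_t$ is well defined, $Q_j(Y_t)=B'_t$, and $Y_t$ has the same label as $Z_t$.

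The component codes together need a uniform seed on $[M]$, for an integer $M\leq2^{nC}$ that depends on $\tau$. Take $\cK=[\lfloor2^{nC}\rfloor]$. The encoder draws $u$ uniformly from $((K-1)/|\cK|,K/|\cK|]$ and uses the seed $\lceil Mu\rceil$. Given $K$, this seed has at most two possible values, so one extra bit conveys it.

The message has at most $nR$ bits, apart from an overhead for $\tau$, the terms $2\log N+b$, and the extra bit. For fixed $\ell$, this overhead is $O(\log n)$. Let $\ell=\ell_n$ tend to infinity through the factorials, so slowly that both $\ell_n$ and the overhead are $o(n)$. This defines a scheme $\cS_j$ of rates $(R,C)$ that does not depend on the source. Note that $H(\tau)=o(n)$ when $\tau$ is regarded as a random variable. Below, $H(\tau_i)$ and $H(\varphi\tau)$ denote instead the entropies of the random laws $\tau_i$ and $\varphi\tau$.

Now fix a source. Lemma \ref{lem:type}, part 2), gives
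\begin{align}
\E[\|\hat{X}^n-Y^n\|^2\,|\,X^n]\leq n(P+\ell^{-4}).\label{eq:XY}
\end{align}
It also shows that, given $X^n$, the expected type of $(Y_1,\ldots,Y_N)$ is within total variation $\ell^{-3}$ of $\tau$. We have $\|y-Q_i(y)\|^2\leq L\ell^2$ on $\cA_\ell$, and $\|Q_\ell(x)-Q_i(x)\|\leq\|x-Q_i(x)\|$ for $i\leq\ell$. Therefore
\begin{align}
\frac1n\E[\|Y^n-Q_i(Y^n)\|^2]\leq e_i^2+L/\ell.\label{eq:Ytail}
\end{align}

\textbf{Step 2 (Relative entropy estimates):} Let $G=G_n$ be groupings with $I(X^n;G)=o(n)$. By \eqref{eq:XY} and the triangle inequality, \eqref{eq:group} will follow from
\begin{align}
\E[W_2^2(p_{X^n|G},p_{Y^n|G})]=o(n).\label{eq:goal}
\end{align}
Replacing $G$ with $(G,\tau)$ keeps $I(X^n;G)=o(n)$. By the joint convexity of $W_2^2$, it cannot decrease the left side of \eqref{eq:goal}. So assume that $G$ determines $\tau$.

Let $\varphi$ be a map on blocks, possibly depending on $\tau$, and let $\varphi\tau$ be the image of $\tau$. The sequence $\varphi(Z^N)$ always has type $\varphi\tau$. Hence
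\begin{align}
\Gamma(\varphi):=\E[\KL(p_{\varphi(Z^N)|G}\|(\varphi\tau)^N)]=N\,\E[H(\varphi\tau)]-H(\varphi(Z^N)|G).\label{eq:Gamma}
\end{align}
Fix $i$, and write $h_{i,k}:=\frac1kH(Q_i(X^k))$. By stationarity, $h_{i,k}$ decreases to a limit $h_i$ as $k\to\infty$. The mean of $\tau_i$ is the law of $Q_i(X^\ell)$, so concavity gives $\E[H(\tau_i)]\leq\ell h_{i,\ell}$. Also, $H(Q_i(Z^N)|G)\geq N\ell h_i-o(n)$. Since $\Gamma(Q_i)\geq0$, these two bounds imply
\begin{align}
\Gamma(Q_i)=o(n),\qquad\E[H(\tau_i)]=\ell h_i+o(\ell).\label{eq:entropy}
\end{align}

Next let $\varphi$ be the map $Z_t\mapsto(B_t,S_t)$. For $i>j$, this pair is a function of $Q_i(Z_t)$ and the labels of levels above $i$. Adjoining those labels to $Q_i$ increases the first term in \eqref{eq:Gamma} by at most $nR2^{-i}$ and does not decrease the conditional entropy. By data processing, $\Gamma(\varphi)\leq\Gamma(Q_i)+nR2^{-i}$. As $i$ is arbitrary, $\Gamma(\varphi)=o(n)$.

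Given $(G,S^N)$, the code is a channel from $B^N$ to $(Y_1,\ldots,Y_N)$ that maps $\prod_t\tau_{B|S=S_t}$ to $\prod_t\tau_{Z|S=S_t}$. The labels of the output are $S^N$. Apply the chain rule with respect to $S^N$, and then data processing to the conditional term. This gives
\begin{align}
\E[\KL(p_{Y_1\cdots Y_N|G}\|\tau^N)]\leq\Gamma(\varphi)=o(n).\label{eq:KLY}
\end{align}

\textbf{Step 3 (Concentration of the pieces):} We claim that, for every $i>j$,
\begin{align}
\lim_{\kappa\to\infty}\limsup_{n\to\infty}\mathbb{P}(\kappa_i(\tau)>\kappa)=0.\label{eq:tight}
\end{align}
Let $c$ and $\kappa_0$ be the constants of Lemma \ref{lem:Austin} for $r=1/i$. Fix $k$. For large $n$, $k$ divides $\ell$, and we regard $\tau_i$ as a law on $\ell/k$ letters from the alphabet $\cA_i^k$. By concavity and stationarity, each of its marginals has expected entropy at most $kh_{i,k}$. In view of \eqref{eq:entropy},
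\begin{align}
\E[\TC(\tau_i)]\leq\ell(h_{i,k}-h_i+o(1)).
\end{align}
By Markov's inequality, $c\,\TC(\tau_i)\leq\ell R2^{-i-1}$ except with probability at most $c2^{i+1}(h_{i,k}-h_i)/R+o(1)$. On this event, for large $n$, the partition of Lemma \ref{lem:Austin} has at most $2^{\ell R2^{-i}}$ cells. The normalized Hamming metric on $\cA_i^\ell$ is at most that on $(\cA_i^k)^{\ell/k}$, so the partition is a $k\kappa_0$-good labeling. Since $c$ does not depend on $k$, letting $k\to\infty$ proves \eqref{eq:tight}.

\textbf{Step 4 (Perception):} We use Marton's tensorization argument \cite{Marton86}. Suppose that $\pi_t$ is a $(\kappa,r_t)$-concentrated law on blocks for each $t\in[N]$. Then $\prod_t\pi_t$ is $(\kappa,\frac1N\sum_tr_t)$-concentrated. To see this, take any law $\nu$ and successively couple the conditional law of its $t$th block, given the earlier blocks, optimally with $\pi_t$. Then sum \eqref{eq:conc} over $t$ using the chain rule.

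Fix $i>j$ and $\kappa$. Condition on $G$ and on the level-$i$ labels, and let
\begin{align*}
\pi:=\prod_{t=1}^N\tau_i(\cdot|S_t^{(i)}).
\end{align*}
The label frequencies are exactly their $\tau_i$-probabilities. Hence, if $\kappa_i(\tau)\leq\kappa$, all but a fraction $1/i$ of the factors are $(\kappa,1/i)$-concentrated. The others are trivially $(\kappa,1)$-concentrated. So $\pi$ is $(\kappa,2/i)$-concentrated.

The sequences $Q_i(Z^N)$ and $Q_i(Y_1,\ldots,Y_N)$ have the same level-$i$ labels. By \eqref{eq:entropy}, \eqref{eq:KLY}, data processing, and the chain rule, each of their conditional laws has expected relative entropy $o(n)$ with respect to $\pi$. Apply \eqref{eq:conc} to both, use the triangle inequality, and average over the labels. Allowing for the last $n-N\ell$ letters, we obtain
\begin{align}
\E[\bar{d}(p_{Q_i(X^n)|G},p_{Q_i(Y^n)|G})]\leq\frac4i+\mathbb{P}(\kappa_i(\tau)>\kappa)+o(1).
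\end{align}
By \eqref{eq:tight}, the limit superior of the left side is at most $4/i$. The left side is nondecreasing in $i$, because the quantizers are nested. It therefore tends to zero for every fixed $i$. Since $\cA_i$ is bounded, so does $\frac1n\E[W_2^2(p_{Q_i(X^n)|G},p_{Q_i(Y^n)|G})]$. Together with \eqref{eq:Ytail}, this yields
\begin{align}
\limsup_{n\to\infty}\sqrt{\frac1n\E[W_2^2(p_{X^n|G},p_{Y^n|G})]}\leq2e_i.
\end{align}
Letting $i\to\infty$ proves \eqref{eq:goal}.

\textbf{Step 5 (Distortion):} Let $T$ be uniform over $[N]$ and independent of everything else, and put $G':=(\tau,S_T)$. Then $B_T$ has the law of $Q_j(X^\ell)$, and its conditional law given $G'$ is $\tau_{B|S=S_T}$. Lemma \ref{lem:type}, \eqref{eq:Ytail} with $i=j$, and the triangle inequality give
\begin{align}
\sqrt{\frac1n\E[\|X^n-\hat{X}^n\|^2]}\leq\sqrt{\frac1\ell\E[D(p_{B_T|G'};\lambda\ell R,\ell C,\ell P)]}+2e_j+o(1).\label{eq:dist}
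\end{align}
By \eqref{eq:entropy}, for large $n$,
\begin{align}
I(B_T;G')\leq\ell h_{j,\ell}-\E[H(\tau_j)]+\ell R2^{-j}\leq\ell\epsilon_j.
\end{align}
Let $G''$ be the grouping of $X^\ell$ obtained by passing $Q_j(X^\ell)$ through the channel $p_{G'|B_T}$. Then $I(X^\ell;G'')\leq\ell\epsilon_j$, and $(Q_j(X^\ell),G'')$ has the law of $(B_T,G')$. By Proposition \ref{prop:basic}, part 1), and Minkowski's inequality, replacing $p_{B_T|G'}$ with $p_{X^\ell|G''}$ in \eqref{eq:dist} costs at most another $2e_j$. By part 2), replacing $\lambda\ell R$ with $\ell R$ costs at most $2^{1-j}\E[\|X(1)\|^2]$ under the square root. Since $\ell\to\infty$, the definition \eqref{eq:Deps} gives \eqref{eq:bound}.

\subsection{Converse}

Consider a scheme $\cS$ of rates $(R,C)$ that meets the groupwise constraint. By a diagonal argument, there are groupings with $I(X^n;G_n)=o(n)$ and
\begin{align}
\limsup_{n\to\infty}\frac1n\E[D(p_{X^n|G_n};nR,nC,nP)]\geq D_{0+}(R,C,P).\label{eq:diag}
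\end{align}
Fix $\lambda\in(0,1)$ and condition on $G_n=g$. The seed remains independent of $X^n$. Put $U:=(J,K)$ and $w_g:=W_2(p_{X^n|g},p_{\hat{X}^n|g})$. Generate $Y^n\sim p_{X^n|g}$ from $\hat{X}^n$ through an optimal coupling. Under the conditional law, $X^n\leftrightarrow U\leftrightarrow(\hat{X}^n,Y^n)$, and for large $n$,
\begin{align*}
I(X^n;U)\leq\log|\cJ|\leq nR/\lambda,\qquad I(Y^n;U)\leq\log(|\cJ||\cK|)\leq n(R+C)/\lambda.
\end{align*}
So this tuple is feasible in \eqref{eq:D} with perception level $w_g^2$. By Proposition \ref{prop:basic}, part 1),
\begin{align}
\sqrt{D(p_{X^n|g};nR/\lambda,nC/\lambda,nP)}\leq\sqrt{\E[\|X^n-\hat{X}^n\|^2|G_n=g]}+\sqrt{(w_g^2-nP)_+}.
\end{align}
Take $L^2$ norms over $g$, and use \eqref{eq:group}, \eqref{eq:diag}, and Proposition \ref{prop:basic}, part 2). This gives $D_{0+}\leq\Delta(\cS)+2(1-\lambda)\E[\|X(1)\|^2]$. Letting $\lambda\to1$ proves $D^\circ\geq D_{0+}$. The same argument with constant groupings shows that
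\begin{align}
D^*(R,C,P)\geq D_0(R,C,P).\label{eq:plainconverse}
\end{align}

\section{Proof of Theorem \ref{thm:equal}}\label{app:equal}

By Theorem \ref{thm:main} and \eqref{eq:plainconverse}, $D_0\leq D^*\leq D^\circ=D_{0+}$. It remains to show that $D_{0+}\leq D_0$.

\subsection{B-Processes}

We verify a quadratic version of the property known in ergodic theory as extremality. Given $\delta>0$, there are a finite-valued quantization $\xi'$ of $\xi$, an integer $w$, and a function $f'$ such that $X'(t):=f'(\{\xi'(t+s)\}_{|s|\leq w})$ satisfies $\E[\|X(t)-X'(t)\|^2]\leq\delta^2$. Let $V$ collect the $n+2w$ letters of $\xi'$ that determine $X'^n$.

If $I(X^n;G)\leq n\epsilon$, then $I(V;G)\leq n\epsilon$, and Marton's inequality gives $\E[\bar{d}(p_{V|G},p_V)]\leq\sqrt{\epsilon}$. Changing one letter of $V$ changes at most $2w+1$ letters of $X'^n$. Hence, for $n\geq2w$,
\begin{align}
\sqrt{\frac1n\E[W_2^2(p_{X^n|G},p_{X^n})]}\leq2\delta+\sqrt{8(2w+1)}\,\epsilon^{1/4}\max\|f'\|.
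\end{align}
Proposition \ref{prop:basic} now gives $\sqrt{D_{0+}}\leq\sqrt{D_0}+4\delta$, and $\delta$ is arbitrary.

\subsection{Ergodic Sources}

For a finitely supported law $q$, let $\Psi(q;R)$ denote either $D(q;R)$ or $D(q;R,\infty,0)$. Both are convex and nonincreasing in $R$. Thus, for $R>0$,
\begin{align}
\Psi(q;R)=\sup_{\beta>0}\ (F_\beta(q)-\beta R),\quad\mbox{where }F_\beta(q):=\min_{R'\geq0}\ (\Psi(q;R')+\beta R').\label{eq:dual}
\end{align}
We claim that $F_\beta$ is concave, and that its value at a joint law is at most the sum of its values at the marginals. Both claims follow once $F_\beta(q)$ is written as $\min_g\int g\,\mathrm{d}q$ over a family of functions that is closed under forming $g(x)+g'(x')$ on product spaces.

Put $\chi(x,y):=2^{-\|x-y\|^2/\beta}$ and $(\chi\nu)(x):=\int\chi(x,y)\,\mathrm{d}\nu(y)$. For Shannon's function, the standard variational formula has the required form, with $g=-\beta\log(\chi\nu)$ and $\nu$ ranging over probability laws.

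For \eqref{eq:Cinf}, we use the positive definiteness of $\chi$, following Feydy et al. \cite{Feydy19}. By Sinkhorn's theorem \cite{Sinkhorn67} and symmetry, there is a measure $\nu_q$ with the same support as $q$ such that $\nu_q(x)(\chi\nu_q)(x)=q(x)$. Let $g_q:=-2\beta\log(\chi\nu_q)$ and $\pi_q(x,y):=\nu_q(x)\chi(x,y)\nu_q(y)$. For any coupling $\pi$ of $q$ with itself,
\begin{align*}
\E_\pi[\|X-Y\|^2]+\beta I_\pi(X;Y)=\int g_q\,\mathrm{d}q+\beta\KL(\pi\|\pi_q).
\end{align*}
Since $\pi_q$ is such a coupling, $F_\beta(q)=\int g_q\,\mathrm{d}q$. For another finitely supported law $p$, Jensen's inequality gives
\begin{align*}
\int(g_q-g_p)\,\mathrm{d}q\leq2\beta\log\int\frac{\chi\nu_p}{\chi\nu_q}\,\mathrm{d}q=2\beta\log\int\chi\nu_p\,\mathrm{d}\nu_q\leq0.
\end{align*}
The last step is the Cauchy--Schwarz inequality for $\chi$, as $\int\chi\nu_p\,\mathrm{d}\nu_p=\int\chi\nu_q\,\mathrm{d}\nu_q=1$. So $F_\beta(q)=\min_p\int g_p\,\mathrm{d}q$. The family $\{g_p\}$ has the closure property because $\nu_{p\times p'}=\nu_p\times\nu_{p'}$. This proves the claim.

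Now let $q$ be a law on $\cA_i^n$, and let $\bar{q}$ be the average of its marginals on the $n-k+1$ windows of length $k$. Let $\rho$ be the diameter of $\cA_i$. For each of the $k$ offsets, split $[n]$ into windows of length $k$ and at most $2k$ remaining letters. The latter contribute at most $2k\rho^2$ to $F_\beta$. Subadditivity, averaging over the offsets, and concavity give $F_\beta(q)\leq\frac nkF_\beta(\bar{q})+2k\rho^2$ for all $\beta$. The map $x\mapsto x+[(\sqrt{x}-\sqrt{P})_+]^2$ is increasing and $2$-Lipschitz. So \eqref{eq:C0} and \eqref{eq:dual} imply, for $C=0$ and for $(C,P)=(\infty,0)$,
\begin{align}
\frac1nD(q;nR,nC,nP)\leq\frac1kD(\bar{q};kR,kC,kP)+\frac{4k\rho^2}{n}.
\end{align}

Take $q=p_{Q_i(X^n)|G}$ for an arbitrary grouping $G$. Then $\bar{q}$ is the conditional expectation, given $G$, of the empirical law of the $k$-windows of $Q_i(X^n)$. By the ergodic theorem, it converges to the law of $Q_i(X^k)$ in expected total variation, uniformly over $G$. Applying Proposition \ref{prop:basic} to pass to this limit and to remove the quantizer on both sides, we get
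\begin{align}
\sqrt{D_\epsilon(R,C,P)}\leq\sqrt{\frac1kD(p_{X^k};kR,kC,kP)}+4e_i
\end{align}
for all $\epsilon$, $i$, and $k$. Letting $i\to\infty$ and then $k\to\infty$ yields $D_\epsilon\leq D_0$.

\section{Proof of Theorem \ref{thm:limits}}\label{app:limits}

Both examples are driven by generalized Morse sequences \cite{Keane68}. For a word $a$ over $\{\pm1\}$ of length $|a|$, let $\langle a\rangle$ be the stationary process that repeats $a$ periodically with a uniform phase. Call a word \emph{balanced} if its letters sum to zero. Start from $a_0:=(1)$. Given $a_k$, choose a positive integer $m_k$ and a balanced word $\sigma=(\sigma_1,\ldots,\sigma_M)$, and form the concatenation
\begin{align}
a_{k+1}:=(\sigma_1a_k^{m_k},\ldots,\sigma_Ma_k^{m_k}),\label{eq:Morse}
\end{align}
where $a_k^{m_k}$ is $a_k$ repeated $m_k$ times.

\begin{lemma}\label{lem:Morse}
The processes $\langle a_k\rangle$ converge weakly to a stationary ergodic process $A$ of entropy rate zero, and $-A$ has the same law as $A$. For all $n$ and $k$, the law of $A^n$ is within total variation $n/(m_k|a_k|)$ of the equal mixture of the $n$-letter laws of $\langle a_k\rangle$ and $\langle-a_k\rangle$.
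\end{lemma}
\begin{IEEEproof}
For $k'>k$, the word $a_{k'}$ consists of runs $\pm a_k^{m_k}$, half of each sign. A random window of length $n$ leaves its run with probability at most $n/(m_k|a_k|)$. Since $|a_k|\to\infty$, this proves convergence, the total variation bound, and symmetry. Every path of $A$ is a concatenation of words $\pm a_{k+1}$, and each of these has equally many runs of each sign. So the same bound holds for the limiting window frequencies along every path. These frequencies are therefore deterministic, and $A$ is ergodic. Finally, at most $4|a_k|$ words of length $|a_k|$ occur, so the entropy rate is zero.
\end{IEEEproof}

We will also use the fact that an ergodic process and an independent i.i.d. process are jointly ergodic.

\subsection{Proof of Part 1)}

The next lemma is in the spirit of the negative results of \cite{OW90}.

\begin{lemma}\label{lem:zero}
There is no sequence of channels $A^n\mapsto\hat{A}^n$ on $\{\pm1\}^n$ such that $I(A^n;\hat{A}^n)=o(n)$ and $\bar{d}(p_{A^n},p_{\hat{A}^n})\to0$ for every stationary ergodic input.
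\end{lemma}
\begin{IEEEproof}
Suppose that such channels exist. We use \eqref{eq:Morse} with $m_k=1$. Given $a_k$ and a large $n$, let $v$ consist of $n^2$ independent fair signs, and form $a_{k+1}$ with $\sigma=(v,-v)$. Let $\mathcal{W}(v)$ be the set of $n$-letter windows of $\langle a_{k+1}\rangle$. Feed a window with uniform starting position to the channel.

Averaged over $v$, the input has the $n$-letter law of a fixed ergodic process, namely copies of $a_k$ with i.i.d. signs and a uniform phase. Hence $I(v;\hat{A}^n)=o(n)$. On the other hand, fix any word in $\{\pm1\}^n$. By Hoeffding's inequality and a union bound, it lies within normalized Hamming distance $1/4$ of $\mathcal{W}(v)$ with probability at most
\begin{align*}
\alpha_n:=2n^2|a_k|e^{-n/(8|a_k|)}.
\end{align*}
By data processing, $\hat{A}^n$ does so with probability at most $(I(v;\hat{A}^n)+1)/\log(1/\alpha_n)$, which tends to zero. Fix $n=n_k>k$ and a value of $v$ for which this probability is at most $1/2$. This defines $a_{k+1}$.

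Let $A$ be the limit process. Since $\langle-a_{k+1}\rangle$ and $\langle a_{k+1}\rangle$ have the same law, Lemma \ref{lem:Morse} puts the law of $A^{n_k}$ within total variation $1/n_k$ of that of the random window. Thus $A^{n_k}\in\mathcal{W}(v)$ with probability at least $1-1/n_k$, while $\hat{A}^{n_k}$ is farther than $1/4$ from $\mathcal{W}(v)$ with probability at least $1/2-1/n_k$. It follows that $\limsup_n\bar{d}(p_{A^n},p_{\hat{A}^n})\geq1/8$, a contradiction.
\end{IEEEproof}

Suppose that a scheme as in part 1) exists. Put $d:=2^{-2R}$ and $c:=\sqrt{d/2}$. Given an ergodic $\pm1$-valued process $A$, define $X(t):=(V(t),B(t))$ with $B(t):=c\,\xi(t)1\{A(t)=1\}$. Here $V$ is i.i.d. standard Gaussian, $\xi$ consists of i.i.d. fair signs, and $A$, $V$, $\xi$ are independent. Note that $B$ determines $A$. Let $b:=\E[B(1)^2]$.

Consider any $U$ with $I(X^n;U)\leq nR+o(n)$, and write $\iota:=I(B^n;U)$. By independence, $I(V^n;U)\leq nR-\iota+o(n)$. So the minimum mean squared error of $V^n$ given $U$ is at least $nd+2d\iota\ln2-o(n)$. Given $A^n$, the letters of $B^n$ are independent, and Pinsker's inequality gives $\E[\|\E[B^n|U,A^n]\|^2]\leq2c^2\iota\ln2$. Adding the two estimation errors yields
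\begin{align}
\E[\|X^n-\E[X^n|U]\|^2]\geq n(d+b)+d\iota\ln2-o(n).\label{eq:mmse}
\end{align}

Take $U=(J,K)$ and $\tilde{X}^n:=\E[X^n|U]$. Since $P=0$, we can couple $\hat{X}^n$ with a copy $Y^n$ of the source so that $\E[\|\hat{X}^n-Y^n\|^2]=o(n)$. Applying \eqref{eq:mmse} to both $X^n$ and $Y^n$ gives
\begin{align*}
\E[\|X^n-\hat{X}^n\|^2]=\E[\|X^n-\tilde{X}^n\|^2]+\E[\|\tilde{X}^n-\hat{X}^n\|^2]\geq2n(d+b)+d\iota\ln2-o(n).
\end{align*}
By Theorem \ref{thm:equal}, $D^*(R,0,0)=2D(R)\leq2(d+b)$. Optimality thus forces $\iota=o(n)$.

Let $\hat{A}(t):=1$ if the second coordinate of $\hat{X}(t)$ has magnitude at least $c/2$, and $\hat{A}(t):=-1$ otherwise. The channel from $A^n$ to $\hat{A}^n$ does not depend on the law of $A$. It satisfies $I(A^n;\hat{A}^n)\leq\iota=o(n)$ and
\begin{align*}
\bar{d}(p_{A^n},p_{\hat{A}^n})\leq\frac{4}{nc^2}W_2^2(p_{X^n},p_{\hat{X}^n})\to0.
\end{align*}
This contradicts Lemma \ref{lem:zero}.

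\subsection{Proof of Part 2)}

The source \emph{driven by} a $\pm1$-valued process $A$ has independent letters given $A$. The letter $X(t)$ is uniform over $\{-1,0,1\}$ if $A(t)=1$, and uniform over $\{\pm\frac34\}$ if $A(t)=-1$. Thus $X$ determines $A$. When the two states are equally likely, $\E[X(t)^2]=s:=\frac{59}{96}$. We may clip all reconstructions to $[-1,1]$, since this increases neither the distortion nor the Wasserstein distance.

\textbf{Step 1 (A single-letter problem):} Let $A$ be a fair sign, and put $\theta:=\frac25$ and $\beta:=\frac54\ln2$. Let $\nu_1$ be uniform over $\{\pm\theta\}$, and let $\nu_{-1}$ be the point mass at $0$. In state $a$, consider the test channel
\begin{align}
p(y|x,a):=\frac{\nu_a(y)e^{-\beta(x-y)^2}}{z_a(x)},\label{eq:test}
\end{align}
where $z_a(x)$ normalizes. In state $1$, it maps $x=\pm1$ to $\theta x$ with probability $\frac45$, and maps $0$ to $\pm\theta$ equiprobably. Its output law is $\nu_a$, and
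\begin{align*}
I(X;\hat{X}|A)=R,\qquad\E[(X-\hat{X})^2]=d_0:=s-\theta^2/2,\qquad R\ln2+\beta d_0=-\E[\ln z_A(X)].
\end{align*}
The functions $\phi_a(y):=\E[e^{-\beta(X-y)^2}/z_a(X)\,|\,A=a]$ are
\begin{align*}
\phi_{-1}(y)=e^{-\beta y^2}\cosh(3\beta y/2),\qquad\phi_1(y)=e^{-\beta(y^2-\theta^2)}\,\frac{5+8\cosh(2\beta y)}{15}.
\end{align*}
Since $\beta<8/9$ and $\cosh u\leq e^{u^2/2}$, we have $\phi_{-1}(y)<1$ for $y\neq0$. The zeros of $5+8\cosh u$ are purely imaginary, so its Hadamard product shows that $\ln\phi_1$ is strictly concave in $y^2$. As $\phi_1(\theta)=1$ and $\phi_1'(\theta)=0$, we have $\phi_1(y)<1$ for $|y|\neq\theta$.

For an arbitrary channel, the variational formula for relative entropy gives
\begin{align*}
I(X;\hat{X}|A)\ln2+\beta\E[(X-\hat{X})^2]\geq-\E[\ln z_A(X)]-\E[\ln\phi_A(\hat{X})].
\end{align*}
Consequently,
\begin{align}
I(X;\hat{X}|A)\leq R\ \mbox{ and }\ \E[(X-\hat{X})^2]\leq d_0\quad\Longrightarrow\quad|\hat{X}|=\theta\,1\{A=1\}\ \mbox{ a.s.}\label{eq:rigid}
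\end{align}
Note also that $P=s+\theta^2/2-2\theta\cdot\frac38$.

\textbf{Step 2 (An informed scheme):} Let $A$ be any limit process from Lemma \ref{lem:Morse}. We show that the source driven by $A$ has $D^*(R,\infty,P)\leq d_0$. The encoder describes $A^n$ at vanishing rate with vanishing error probability. The decoder outputs $0$ in state $-1$. On the positions in state $1$, whose fraction tends to $\frac12$, the terminals simulate the memoryless channel \eqref{eq:test}. With unlimited common randomness, any rate above the mutual information suffices for vanishing total variation error \cite{Cuff13}. Hence an overall rate of $R+o(1)$ suffices.

For the ideal output, set $Y(t):=\frac34\mathrm{sign}(\hat{X}(t))$ when $A(t)=1$. Otherwise, draw $Y(t)$ independently and uniformly from $\{-1,0,1\}$. Then $Y$ is driven by $-A$, so it has the law of the source. Moreover, $\E[(\hat{X}(t)-Y(t))^2]=P$. All variables are bounded, so the vanishing errors affect neither \eqref{eq:plain} nor the distortion $d_0$.

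\textbf{Step 3 (Periodic sources):} Call a balanced word \emph{admissible} if any two of its cyclic shifts differ in at most a fraction $\frac34$ of the positions. We claim that there is $c>0$ with the following property. If $a$ is admissible and a scheme of rates $(R,\infty)$ meets \eqref{eq:plain} for the source driven by $\langle a\rangle$, then
\begin{align}
\liminf_{n\to\infty}\frac1n\E[\|X^n-\hat{X}^n\|^2]\geq d_0+3c.\label{eq:periodic}
\end{align}

Couple $\hat{X}^n$ optimally with a copy $Y^n$ of the source, and let $T$ be an independent uniform index in $[n]$. The source letters are independent given $A^n$, so
\begin{align}
I(X(T);\hat{X}(T)|A(T))\leq R+o(1),\qquad\E[(\hat{X}(T)-Y(T))^2]\leq P+o(1).\label{eq:single1}
\end{align}
The state sequences of $X^n$ and $Y^n$ are two shifts of the periodic extension of $a$. Half of all positions have $A(t)=1$. The positions where, in addition, $Y(t)$ is in state $-1$ make up a fraction of at most $\frac38+o(1)$ of all positions. The law of large numbers, applied to each of the finitely many pairs of shifts, gives
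\begin{align}
\E[|Y(T)|\,1\{A(T)=1\}]\leq\frac38\cdot\frac34+\frac18\cdot\frac23+o(1)=\frac{35}{96}+o(1).\label{eq:single2}
\end{align}

If no such $c$ exists, we can choose words, schemes, and lengths along which the error terms in \eqref{eq:single1} and \eqref{eq:single2} vanish and the distortion is at most $d_0+o(1)$. Take a weak limit point $(A,X,\hat{X},Y)$ of the variables at time $T$. By the lower semicontinuity of mutual information, \eqref{eq:rigid} applies. Hence
\begin{align*}
P\geq\E[(\hat{X}-Y)^2]\geq s+\theta^2/2-2\theta\cdot\frac{35}{96}>P,
\end{align*}
which is impossible. This proves the claim.

\textbf{Step 4 (Combining the periodic sources):} Use \eqref{eq:Morse} with $\sigma=(1,1,-1,1,-1,-1)$ at every stage. The normalized cyclic autocorrelation of $\sigma$ lies in $[-\frac13,1]$. The same holds for the word $\tilde{\sigma}$ in which each letter of $\sigma$ is repeated $m_k|a_k|$ times, since its autocorrelation $\tilde{r}$ is obtained by linear interpolation.

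Let $r_k$ be the normalized cyclic autocorrelation of $a_k$. With $a_k$ extended periodically, $a_{k+1}(t)=\tilde{\sigma}(t)a_k(t)$. For each shift $u$, the product $\tilde{\sigma}(t)\tilde{\sigma}(t+u)$ is constant on each of at most $12$ arcs. On each arc, the sum of $a_k(t)a_k(t+u)$ differs from $r_k(u)$ times the arc length by at most $2|a_k|$. Therefore
\begin{align*}
|r_{k+1}(u)-\tilde{r}(u)r_k(u)|\leq4/m_k.
\end{align*}
If $\sum_k4/m_k\leq\frac16$, induction gives $r_k\geq-\frac12$ for all $k$. Then $a_k$ and $-a_k$ are admissible for every $k\geq1$.

Enumerate the given schemes and take $m_0=48$. Once $a_k$ is defined, use \eqref{eq:periodic} to choose $n_k>k$ such that the first $k$ schemes have distortion at least $d_0+2c$ at length $n_k$ on the sources driven by $\langle a_k\rangle$ and $\langle-a_k\rangle$. Then choose $m_k\geq48\cdot2^k$ so large that $4n_k/(m_k|a_k|)\leq c$.

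The distortion per letter is at most $4$ and is linear in the law of the driving sequence. By Lemma \ref{lem:Morse}, the first $k$ schemes therefore have distortion at least $d_0+c$ at length $n_k$ on the ergodic source driven by the limit process. Thus every scheme has $\Delta\geq d_0+c$ on this source, whereas $D^*(R,\infty,P)\leq d_0$ by Step 2. This completes the proof.

\end{document}
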